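\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Discontinuous emergence of giant SCC in disk-spin percolation]{Discontinuous emergence of the giant strongly connected component in continuum disk-spin percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In disk-spin percolation each disk sends links to the overlapping disks that lie in a sector of opening $\phi$ around its spin, and the spins are polarized by a field at temperature $T$. Simulations have been interpreted in terms of a continuous transition to a giant strongly connected component, with exponents depending on $T$. We prove that, for all $T>0$ and $\phi$, the giant component above the threshold is unique, and that its density is the probability that a disk has both an infinite in-cluster and an infinite out-cluster. We deduce that the transition is discontinuous in two regimes. The first is low temperature with any $\phi\le\pi$, where the jump of the order parameter tends to one. The second is any finite temperature with $\phi$ small, where we compute the limits of the critical mean degree and of the jump. We also determine the critical radius at low temperature up to constant factors.
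\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
In ordinary planar percolation the giant cluster is born with zero density, and its growth is described by critical exponents \cite{grimmett,mr}. When links have a direction, the natural analogue of this cluster is the giant strongly connected component (GSCC), whose nodes can all reach each other. In this paper we show that in a simple spatial network with a preferred direction the GSCC can be born with positive density, and even with density close to one.

The network is the disk-spin model of Caravelli, Bardoscia and Caccioli \cite{cbc}, a stylized description of axonal guidance. A neuron is a disk, the direction of its axon is a spin, and a temperature $T$ controls the alignment of the spins with a field. In \cite{cbc} the critical radius was estimated numerically, and finite-size scaling led to the proposal that $T$ parametrizes a family of universality classes of continuous transitions. At $T=\infty$ the model is the random sector graph \cite{dps}, for which infinite directed paths were studied in \cite{bbw}. We know of no earlier rigorous analysis of its GSCC transition in a field.

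Much of what is known about strong connectivity concerns systems without a preferred direction. Their exponents have been measured in \cite{noronha,wangli,ngz}. For independent, equally likely arrows on an amenable transitive graph, Liu, Rolla and Shi \cite{lrs} proved that an infinite strongly connected component (SCC) appears at the same threshold as infinite directed paths. They also showed that it consists of the nodes whose in- and out-clusters are both infinite. Their proof compares the out-cluster with an undirected cluster having the same law, and no such comparison is available here.

With a preferred direction, thresholds can depend on the direction of travel \cite{gm}, and simulations of a related model show anisotropic scaling \cite{janus}. The closest precedents for our mechanism are the separate onset of ``reverse'' percolation in resistor-diode lattices \cite{dbp,redner} and the gigantic mutually connected clusters of Holmes and Salisbury \cite{hs}. These rest on planar lattice duality, which is lost for disks because links cross.

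The mechanism is the following. We show that above the threshold the GSCC contains essentially every disk that can both send signals far away and receive them from far away, as in \cite{lrs}. Signals travelling along the field are enough for a disk to qualify. The threshold itself, however, is set by signals travelling against the field. If these require a strictly larger density, a positive fraction of disks already qualifies when the threshold is reached, and they join the GSCC all at once.

In section \ref{sec:model} we define the model and establish three basic properties. In section \ref{sec:analysis} we determine the order parameter, study the phase diagram, and discuss the exponents. Section \ref{sec:conclu} contains conclusions and open questions.

\section{The model} \label{sec:model}
Place $N$ disks of radius $p/\sqrt N$ independently and uniformly in the unit square, with open boundary conditions. Their spins have independent angles $\theta\in[-\pi,\pi)$ with density
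\begin{equation}
\rho(\theta)=\frac{e^{\kappa\cos\theta}}{2\pi I_0(\kappa)}\,,\qquad \kappa=1/T\in[0,\infty)\,,
\end{equation}
where $I_0$ is the modified Bessel function. We take the diameter of a disk as the unit of length, so that the centers have density
\begin{equation}
\lambda=4p^2\,.
\end{equation}
We identify disks with their centers. Given $\phi\in(0,2\pi]$, a disk $x$ with spin $\theta$ sends a link to every disk in the sector $x+S_\theta$, where $S_\theta=\{re^{i\psi}:0<r<1,\ |\psi-\theta|<\phi/2\}$. The order parameter $\Delta_N$ is the fraction of disks in the largest SCC.

In the infinite system the disks form a Poisson process of intensity $\lambda\,dx\,\rho(\theta)d\theta$, with law $\PP_\lambda$. Let $\lambda_c=4p_c^2$ be the infimum of the densities at which an infinite SCC exists with positive probability. Add a disk at the origin with an independent spin. Its out-cluster is the set of disks it can reach, and its in-cluster is the set of disks that can reach it. We write $P^+$ and $P^-$ for the probabilities that these are infinite, and
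\begin{equation}
Q(\lambda)=\PP_\lambda(\mbox{the out-cluster and the in-cluster are both infinite})\,.
\end{equation}

We use the Harris--FKG inequality and the Mecke formula for Poisson processes \cite{lp}. \emph{Sprinkling} means superposing an independent process of small density. We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. We fix $a\le1/4$ such that every sector contains a ball of radius $a$, and put $D_y=B(y,a)$. The event ``$A\to Y$ in $U$'' means that some directed path of disks in $U$, possibly a single disk, starts in $A$ and ends in $Y$. Positive constants $c,C$ may change from line to line.

The first property says that a small rotation costs only a small increase of density. It will replace the symmetry that the field destroys.

\begin{lemma} \label{lem:rot}
Let $E$ be an increasing event, and let $E^\alpha$ be its image under a rotation of positions and spins by $\alpha$. Then $\PP_{\lambda e^{\kappa|\alpha|}}(E^\alpha)\ge\PP_\lambda(E)$.
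\end{lemma}

\pf The rotated process has intensity $\lambda\rho(\theta-\alpha)\le\lambda e^{\kappa|\alpha|}\rho(\theta)$. \done

The second property joins nearby paths. Call a finite set of disks in $B(z,r+2)$ a \emph{hub} for $B(z,r)$ if any two disks placed in $B(z,r)$, whatever their spins, are joined in both directions by paths whose intermediate disks belong to the set.

\begin{lemma} \label{lem:hub}
A process of any positive density contains a hub for $B(z,r)$ with a positive probability that does not depend on $z$.
\end{lemma}

\pf Fix $h$ much smaller than $a\phi$. Suppose that for each $y\in B(z,r+1)$ and each angle $\psi$ there is a disk within $h$ of $y$ with spin within $\phi/4$ of $\psi$. This has positive probability, since it suffices that finitely many small cells of positions and spins be occupied.

Start from any disk in $B(z,r)$, and call a set covered if it lies in the union of the sectors of the disks reached. Some $D_y$ with $y\in B(z,r+1)$ is covered. The disks within $h$ of $y$ are then reached, and their sectors cover $B(y,1/2)\setminus D_y$. Hence $D_{y'}$ is covered whenever $|y'-y|\le1/4$. Iterating, all of $B(z,r)$ is covered. \done

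In particular, if two paths intersect as polygonal curves at a point $w$, a sprinkled hub for $B(w,1)$ allows one to pass from either path to the other. We say that it \emph{glues} them.

The third property concatenates steps. It is a version of the sprinkling argument of Grimmett and Marstrand \cite{grma}.

\begin{lemma} \label{lem:relay}
Let $U$ be bounded, and let $Y_0,\dots,Y_K$ be Borel sets. Suppose that $\PP_\lambda(D_y\to Y_{i+1}\mbox{ in }U)\ge c$ whenever $i<K$ and $y$ is within distance $1$ of $Y_i$. Let $\lambda'>\lambda$ and $\epsilon=(\lambda'-\lambda)/K$. Then, for $y_0\in Y_0$,
\[
\PP_{\lambda'}(D_{y_0}\to Y_K\mbox{ in }U)\ge(c\epsilon/\lambda')^K\,.
\]
\end{lemma}

\pf The set $Y_1$ is reached with probability at least $c$ at density $\lambda$. We show that passing from $Y_i$ at a density $\mu\in[\lambda,\lambda']$ to $Y_{i+1}$ at density $\mu+\epsilon$ costs at most a factor $c\epsilon/\lambda'$.

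At density $\mu$, explore the disks reached from $D_{y_0}$ in $U$. Let $O$ be the part of $U$ covered by $D_{y_0}$ and by their sectors. Given the exploration, the process in $U\setminus O$ is still Poisson. If $Y_i$ has been reached, then $O\supset D_y\cap U$ for some $y$ within distance $1$ of $Y_i$.

Let $V$ be the $dx\,\rho\,d\theta$ measure of the pairs $(x,\theta)$, with $x\in O$, from which $Y_{i+1}$ can be reached using otherwise only disks in $U\setminus O$. Resample the process in $O$ and consider the last disk in $O$ on a path from $D_y$ to $Y_{i+1}$. The hypothesis gives $\EE[1-e^{-\mu V}]\ge c$, conditionally on the exploration. In the original configuration every disk sprinkled in $O$ is reached from $D_{y_0}$. By concavity, sprinkling therefore reaches $Y_{i+1}$ with conditional probability at least
\[
\EE[1-e^{-\epsilon V}]\ge(\epsilon/\lambda')\,\EE[1-e^{-\lambda'V}]\ge c\epsilon/\lambda'\,.
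\]
\done

\section{The rigorous analysis} \label{sec:analysis}

\subsection{The order parameter}
We begin with fixed, arbitrary values of $T$ and $\phi$.

\begin{theorem} \label{th:order}
For every $T\in(0,\infty]$ and $\phi\in(0,2\pi]$ we have $0<p_c<\infty$ and, in probability as $N\to\infty$,
\begin{equation}
\Delta_N\to\Delta(p)=\left\{\begin{array}{ll}0 & \mbox{if } p<p_c\,,\\ Q(4p^2)>0\quad & \mbox{if } p>p_c\,.\end{array}\right.
\end{equation}
In both cases the second largest SCC has $o(N)$ disks. The jump of the order parameter is
\begin{equation} \label{eq:jump}
J:=\lim_{p\downarrow p_c}\Delta(p)=Q(\lambda_c)\,.
\end{equation}
\end{theorem}

The bounds $0<p_c<\infty$ follow from lemma \ref{lem:bounds} below, whose proof is independent of this subsection. The main difficulty in the rest is that an infinite SCC might be a thin filament. We show that any additional density turns it into a two-dimensional mesh.

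For a unit vector $u$, and for $0<\delta<1/10$ and $0<\eta\le\delta/2$, put
\begin{equation}
E_n(u)=\left\{B_{\eta n}\to\{y:|y|\ge n,\ u\cdot y\ge-\delta n\}\mbox{ in }B_{n+1}\right\}.
\end{equation}
Call $\lambda$ \emph{omnidirectional} if $P^+(\lambda)>0$ and $\liminf_{n\to\infty}\inf_u\PP_\lambda(E_n(u))>0$ for all such $\delta,\eta$.

\step{Step 1: every $\lambda>\lambda_c$ is omnidirectional.}
Clearly $P^+>0$. Fix $n\ge10$ and $u$, and let $w=\PP_\lambda(E_n(u))$. Consider a path from $x$ to $x'$ with $u\cdot(x'-x)\ge0$. Let $z_0$ be the point of the grid $\eta n\mathbb{Z}^2$ nearest to $x$. Given $z_j$, follow the path until it next leaves $B(z_j,n)$, and let $z_{j+1}$ be the grid point nearest to the exit disk. Erase loops from the resulting sequence. We obtain distinct points $z_0,\dots,z_k$, with steps of length at most $2n$ and with $|z_k-x'|<n$.

Call a step favourable if $u\cdot(z_{j+1}-z_j)\ge-\delta n/2$. Such a step forces the translate of $E_n(u)$ by $z_j$ to occur. Since $u\cdot(z_k-z_0)\ge-2n$, at least $\delta k/5-1$ steps are favourable. Let $M=M(\eta)$ be the number of grid points within $3n$ of a given one. We can select a fraction $1/M$ of the favourable steps whose balls $B(z_j,n+1)$ are disjoint. Thus the probability that such a sequence of $k$ steps starts at a given grid point is at most
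\[
M^k\,w^{(\delta k/5-1)/M}
\]
for large $k$. The same bound holds for sequences ending there.

If $w<M^{-5M/\delta}$ the bound is summable, and almost surely each grid point is an end of only finitely many such sequences. But a disk $x$ in an infinite SCC is joined in both directions to arbitrarily distant disks, and each time one of the two paths has non-negative displacement along $u$. This produces arbitrarily long sequences with an end within $n$ of $x$. Hence $w\ge M^{-5M/\delta}$, uniformly in $n$ and $u$.

\medskip
In steps 2--7 we assume only that $\lambda_0$ is omnidirectional and that $\lambda>\lambda_0$. Fix $\delta<1/10$ so small that $\lambda_1=\lambda_0e^{3\kappa\delta}<\lambda$, and fix $\lambda_1<\lambda_2<\dots<\lambda_7<\lambda$. Each density is obtained from the previous one by sprinkling.

\step{Step 2: a fence.}
We claim that there is a constant $C_0\ge1$ with the following property. For all large $r$ there are points $y_1,\dots,y_4\in B_{C_0r}$ such that, with $\PP_{\lambda_2}$-probability at least $c$, four paths in $B_{C_0r}$ starting in $D_{y_1},\dots,D_{y_4}$ together separate $B_r$ from infinity.

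Since $P^+(\lambda_0)>0$, an infinite path starts in $D_0$ with positive probability. Cover the annulus $r\le|y|\le r+1$ by a bounded number of balls $B(rv,\delta r/10)$ with $|v|=1$. For some $v=v(r)$,
\[
\PP_{\lambda_0}\left(D_0\to B(rv,\delta r/10)\mbox{ in }B_{r+1}\right)\ge c\,.
\]
By lemma \ref{lem:rot} this holds at density $\lambda_1$ for every direction within an angle $2\delta$ of $v$.

Let $e$ be either $v$ or its rotation by $\delta$, and use coordinates $(s,t)$ along and across $e$. From a point $y$, step in the direction at angle $\pm\delta$ from $e$ that heads towards the axis $t=0$. This changes $t$ by an amount between $\delta r/2$ and $2\delta r$, and increases $s$ by an amount between $0.9r$ and $1.1r$. So lemma \ref{lem:relay} applies with
\[
Y_i=\{ir/2\le s\le2ir,\ |t|\le2r\}
\]
and $U=\{-2r\le s\le2(K+1)r,\ |t|\le4r\}$. For any fixed $K$, with $\PP_{\lambda_2}$-probability bounded below, a path from $D_0$ advances by $Kr/2$ while staying within $4r$ of the axis.

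For each of the two directions $e$, take two translates of this tube with axes at distance $6r$ on either side of the origin. Choose $K=K(\delta)$ and the starting points so that each path must traverse both tubes of the other direction. The four paths then enclose $B_r$, and the FKG inequality proves the claim.

\step{Step 3: a step in any direction from a prescribed start.}
Take $\eta=\delta/(4C_0)$ and $r=\eta n$. Split the target of $E_n(u)$ into two halves along the line spanned by $u$. One half is reached with probability at least $\PP_{\lambda_0}(E_n(u))/2$. A rotation by $3\delta$ towards $u$ maps that half into $\{u\cdot y\ge\delta n\}$. Lemma \ref{lem:rot} gives
\[
\PP_{\lambda_1}\left(B_r\to\{u\cdot y\ge\delta n\}\mbox{ in }B_{n+1}\right)\ge c\,.
\]
By FKG, such a path and the fence coexist at density $\lambda_2$ with probability bounded below. Since $C_0r=\delta n/4$, the path intersects the fence, and we glue them by sprinkling. For some $j$, the ball $B_r$ in the last display can thus be replaced by $D_{y_j}$. Translating by $-y_j$, we obtain
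\begin{equation} \label{eq:anystep}
\PP_{\lambda_3}\left(D_0\to\{u\cdot y\ge\delta n/2\}\mbox{ in }B_{2n}\right)\ge c
\end{equation}
for all $u$ and all large $n$.

\step{Step 4: long closed walks.}
Let $e$ be any unit vector. Put $R=20n/\delta$, $t_i=i\delta ne/4$ and $Y_i=B(t_i,R)$. If $y$ is within distance $1$ of $Y_i$, then $d=|t_{i+1}-y|\le R+1+\delta n/4$. Apply (\ref{eq:anystep}) at $y$, with $u$ pointing to $t_{i+1}$. If $d<R-2n$, the step ends in $Y_{i+1}$. Otherwise $d\ge16n/\delta$, and the new squared distance to $t_{i+1}$ is at most
\[
d^2-\delta nd+4n^2\le(d-3\delta n/8)^2<R^2\,.
\]
So lemma \ref{lem:relay} applies, with $U$ the $2R$-neighbourhood of the segment $[t_0,t_K]$. Now take $n$ to be a small multiple of a large length $L$. It follows that any oriented segment of length proportional to $L$ is followed from end to end by a path, with error at most any prescribed multiple of $L$, with $\PP_{\lambda_4}$-probability bounded below as $L\to\infty$.

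Fix $h\in(0,1)$. Apply this, with error $hL/100$, to the four sides of the rectangle $[-3L/2,3L/2]\times[-hL/4,hL/4]$, oriented anticlockwise and prolonged by $hL/10$ at both ends. Each path meets its predecessor before it first reaches the middle of its side, and meets its successor after it last leaves the middle. We use FKG and glue at four such intersections. With $\PP_{\lambda_5}$-probability at least $c$, there is then a closed directed walk in
\[
\mathcal{R}=[-1.7L,1.7L]\times[-0.4hL,0.4hL]
\]
that visits both \emph{ends} of $\mathcal{R}$, namely $\{x_1\le-1.4L\}$ and $\{x_1\ge1.4L\}$.

\step{Step 5: from positive to high probability.}
Let $F$ be the event that a closed directed walk in $[-2L,2L]\times[-hL,hL]$ visits both $\{x_1\le-L\}$ and $\{x_1\ge L\}$. We claim that
\begin{equation} \label{eq:whp}
\PP_{\lambda_6}(F)\to1\qquad\mbox{as }L\to\infty\,.
\end{equation}
The same proof applies to vertical rectangles.

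We symmetrize on a torus, as in \cite{fk,br}, and use the following theorem \cite{bkkkl,gjn}. In a product of $k$ copies of a probability space, an event of probability $f$ has a coordinate with influence at least $cf(1-f)(\log k)/k$, where $c$ is universal. The influence of a coordinate is the probability that the other coordinates do not determine the event.

Divide a torus of side $\ell=\lceil10L\rceil$ into unit cells, labelled by their centers $z$. The coordinate of cell $z$ consists of its disks, at density $\lambda_5$, and an independent Bernoulli variable $\xi_z$ of mean $s$. If $\xi_z=1$, add a virtual node to the cell. It is linked in both directions to all nodes, real or virtual, in that cell and in the eight adjacent cells. Let $H$ be the event that, for some lattice translate of $\mathcal{R}$, a closed walk stays in the cells meeting that translate and visits a cell meeting each of its ends. Its probability $f(s)$ satisfies $f(0)\ge c$ by step 4.

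A virtual node can replace any disk of its cell in a walk. Hence, if the other coordinates do not determine $H$, then $\xi_z$ is pivotal whenever cell $z$ contains no disk. All influences are equal by symmetry, so Russo's formula gives
\[
f'(s)\ge c\,e^{-\lambda_5}f(s)(1-f(s))\log\ell\,.
\]
Therefore $f(s)\to1$ for every fixed $s>0$.

To realize the virtual nodes, give each cell an independent process of density $(\lambda_6-\lambda_5)/200$ in $B(z,5)$. The total added density is less than $\lambda_6-\lambda_5$. Set $\xi_z=1$ if this process contains a hub for $B(z,3)$ and a disk in cell $z$. This has a probability $s>0$ independent of $L$. That disk plays the role of the virtual node, and each virtual link becomes a real path in $B(z,5)$.

For large $L$, the event $H$ now implies one of $k_0$ translates of $F$, taken on a grid of mesh at most $hL/10$, where $k_0$ depends only on $h$. By FKG, $(1-\PP_{\lambda_6}(F))^{k_0}\le1-f(s)$. This proves (\ref{eq:whp}).

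\step{Step 6: a strongly connected mesh.}
Fix an integer $k$ and put $h=1/(20k)$. To each horizontal bond $\{z,z+e_1\}$ of $\mathbb{Z}^2$ associate $k$ \emph{lanes}. These are the translates of the rectangle of $F$ centered at $L(z+e_1/2)+jLe_2/(4k)$, for $1\le j\le k$. Treat vertical bonds symmetrically. In each lane where the corresponding event $F$ occurs at density $\lambda_6$, select one closed walk realizing it by a fixed rule.

Call a site $z$ \emph{good} if all $4k$ lanes of its bonds have walks, and these walks are mutually connected inside $B(Lz,3L)$ at density $\lambda_7$. Each horizontal walk of $z$ intersects each vertical one. Let $q>0$ be the probability of a gluing hub at density $\lambda_7-\lambda_6$. Two given parallel walks are both glued to the $j$th walk of a given transverse bond with probability at least $q^2$. For large $L$ these events are independent for different $j$. Thus
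\[
\PP(z\mbox{ is not good})\le(4k)^2(1-q^2)^k+o(1)\qquad\mbox{as }L\to\infty\,.
\]

Choose $k$ and then $L$ large. Goodness has a fixed finite range of dependence, so by \cite{lss} the good sites dominate independent site percolation with parameter as close to one as we wish. Peierls estimates \cite{grimmett} then give two facts. First, the corner of a lattice quadrant belongs to an infinite good cluster of that quadrant with probability at least $1/2$. Second, a square annulus of fixed proportions contains a surrounding good circuit with probability tending to one as it grows.

There is therefore a unique infinite cluster $\mathcal{I}$ of good sites. Adjacent good sites share walks, so the set $\mathcal{S}$ of disks on the walks of $\mathcal{I}$ lies in a single infinite SCC. Since $\lambda>\lambda_0$ was arbitrary, we have also shown that
\begin{equation} \label{eq:omni}
\lambda_0\mbox{ omnidirectional}\quad\Longrightarrow\quad\lambda_c\le\lambda_0\,.
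\end{equation}

\step{Step 7: infinite clusters meet the mesh.}
Work at density $\lambda$, with a disk added at the origin. Let $G$ be the event that the origin reaches $\mathcal{S}$. Let $\mathcal{F}_r$ record all the layers of the process in $B_r$, and the spin at the origin. Consider the disks outside $B_r$ that are reached by a path otherwise contained in $B_r$. If there are any, let $x$ be the one nearest to the origin. Given $\mathcal{F}_r$ and the position $x$, the spin of $x$ and the process outside $B_{|x|}$ have their original laws.

Let $Lz$ be the point of $L\mathbb{Z}^2$ nearest to $x+5Lx/|x|$. Take the lattice quadrant with corner $z$ whose directions include that of $x$. For all its sites $z'$, the balls $B(Lz',3L+2)$ avoid $B_{|x|}$. So $z\in\mathcal{I}$ with conditional probability at least $1/2$.

Independently, the following has probability bounded below, because $\rho$ is bounded below. The spin of $x$ points nearly outwards, and the last layer, of density $\lambda-\lambda_7$, contains a hub for $B(Lz,3L)$ and a nearly radial chain of disks leading from $x$ into that ball. Together these events imply $G$. Since $x$ exists whenever the out-cluster is infinite,
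\[
\PP(G\mid\mathcal{F}_r)\ge c\,\PP(\mbox{the out-cluster is infinite}\mid\mathcal{F}_r)\,.
\]
Let $r\to\infty$. By L\'evy's zero-one law, an infinite out-cluster almost surely meets $\mathcal{S}$.

The proof for the in-cluster is the same, with paths and chain reversed. In that case we also condition on the spin of $x$, which plays no role in receiving a link. The added disk could have been placed anywhere. By the Mecke formula, almost surely every disk with infinite in- and out-clusters belongs to the SCC containing $\mathcal{S}$.

\step{Step 8: the finite system.}
Let $Q_R$ be the probability that both clusters of the origin reach distance $R$. It is continuous and non-decreasing in $\lambda$, and $Q_R\downarrow Q$. Hence $Q$ is right-continuous. By step 1, steps 2--7 apply to every $\lambda>\lambda_c$, and there $Q$ is also left-continuous. Indeed, the connections of step 7 use finitely many disks, so they survive a slight thinning of the last layer with probability close to one.

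The $N$ disks occupy a square $\Lambda$ of area $N/\lambda$, which we center at the origin. For $\lambda'<\lambda<\lambda''$ they can be coupled so that, with probability tending to one, they contain a Poisson process of density $\lambda'$ in $\Lambda$ and are contained in one of density $\lambda''$ in the plane. For fixed $R$, every SCC of diameter at most $2R$ has $o(N)$ disks.

If $\lambda<\lambda_c$, choose $\lambda''<\lambda_c$. The mean density of disks in SCCs of diameter larger than $2R$ tends to zero as $R\to\infty$. Hence $\Delta_N\to0$.

Now let $\lambda>\lambda_c$. If a disk lies in an SCC of diameter larger than $2R$, both its clusters reach distance $R$. By the ergodic theorem, all such SCCs together contain a fraction at most $\lambda''Q_R(\lambda'')/\lambda+o(1)$ of the disks.

For the lower bound, build the mesh at a density $\lambda'\in(\lambda_c,\lambda)$. Call a disk anchored if it has paths to and from $\mathcal{S}$ that stay within distance $R$ of it. By step 7 the density of anchored disks tends to $\lambda'Q(\lambda')$ as $R\to\infty$. For fixed $\epsilon>0$, with probability tending to one, a good circuit (scaled by $L$) surrounds $(1-2\epsilon)\Lambda$ inside $(1-\epsilon)\Lambda$. Every site of $\mathcal{I}$ enclosed by the circuit is joined to it from inside. So all anchored disks in $(1-3\epsilon)\Lambda$ lie in one SCC of the finite system.

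Apply the ergodic theorem again, and let $R\to\infty$, $\epsilon\to0$ and $\lambda',\lambda''\to\lambda$. The upper and lower bounds both tend to $Q(\lambda)$. This gives $\Delta_N\to Q(\lambda)$ and leaves $o(N)$ disks for any other SCC. Right-continuity gives (\ref{eq:jump}). \done

\subsection{The phase diagram at low temperature}
By (\ref{eq:jump}), the transition is discontinuous as soon as $Q$ is positive somewhere below $\lambda_c$. We now show that cooling makes $\lambda_c$ diverge, while $Q$ obeys a lower bound independent of $T$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem} \label{th:cold}
For fixed $\phi<\pi$, as $T\to0$,
\begin{equation} \label{eq:arr}
p_c\asymp T^{-3/4}\exp\left(\frac{1-\sin(\phi/2)}{2T}\right).
\end{equation}
Uniformly in $\pi\le\phi\le2\pi$ and $0<T\le1$,
\begin{equation} \label{eq:pow}
p_c\asymp\left(\sqrt T+\phi-\pi\right)^{-1/2}.
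\end{equation}
For all $T$ and $\phi$, with constants depending only on $\min(\phi,\pi)$,
\begin{equation} \label{eq:big}
J\ge1-Ce^{-cp_c^2}\,.
\end{equation}
In particular, for each $\phi\le\pi$ the transition is discontinuous at all sufficiently low temperatures, and $J\to1$ as $T\to0$. Also $J\to1$ as $T\to0$ and $\phi\downarrow\pi$ jointly.
\end{theorem}

Put $\theta_0=(\pi-\phi)/2$. A disk can send a link against the field only if $|\theta|>\theta_0$. The next lemma bounds the threshold in terms of the spins near and beyond this angle.

\begin{lemma} \label{lem:bounds}
There is an absolute constant $C$ such that, for $0<b\le\min(1,\phi/4)$ and $t>0$,
\begin{eqnarray}
\lambda_c&\ge&\frac{t^2\tan b}{2}\left[\int_{|\theta|>\theta_0-b}\rho(\theta)\,e^{2t(|\theta|-\theta_0+b)}\,d\theta\right]^{-1}, \label{eq:low}\\
\lambda_c&\le&\frac{C}{b}\left[\int_{\theta_0+b}^{\theta_0+\phi-b}\rho(\theta)\,d\theta\right]^{-1}. \label{eq:up}
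\end{eqnarray}
The first integral is restricted to $[-\pi,\pi)$, and in the second $\rho$ is extended periodically.
\end{lemma}

\pf For the lower bound we count only the exceptional steps of a path, in the spirit of Lipschitz percolation \cite{lip}. The function $g(x)=x_1-|x_2|\tan b$ satisfies $g(x+y)\ge g(x)+g(y)$. For $|\psi|\le\pi$,
\[
-g(re^{i\psi})=r\sin(|\psi|-\pi/2+b)/\cos b\,.
\]
Since $\cos b>1/2$, we have $g\ge-d(\theta)$ on $S_\theta$, where $d(\theta)=2\max(|\theta|-\theta_0+b,0)$.

From a self-avoiding path keep only the two ends and the disks with $d(\theta)>0$. Consecutive kept disks $x,x'$ satisfy $g(x'-x)\ge-d(\theta)$, where $\theta$ is the spin of $x$. Moreover,
\[
\int_{g(x)\ge-d}e^{-tx_1}\,dx=\frac{2e^{td}}{t^2\tan b}\,.
\]
Let $W$ be the ratio of $\lambda$ to the right-hand side of (\ref{eq:low}). In the Mecke formula each intermediate kept disk contributes a factor $W$. So, with a finite constant $C'$,
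\begin{equation} \label{eq:moment}
\EE\sum_{y:\,0\to y}e^{-ty_1}+\EE\sum_{y:\,y\to0}e^{ty_1}\le C'\sum_{k\ge0}W^k\,,
\end{equation}
where the sums run over the out- and in-cluster. Every disk in the SCC of the origin contributes at least $1$ to one of the sums. This SCC is therefore almost surely finite if $W<1$, which proves (\ref{eq:low}).

For the upper bound, call a disk \emph{up} if its spin is within $\phi/2-b$ of $\pi/2$, and \emph{down} if it is within $\phi/2-b$ of $-\pi/2$. The probability $\sigma$ of each type is the integral in (\ref{eq:up}). Take rectangular cells of width $b/20$ and height $1/20$ centered at $(ib/20,j/4)$, with $i+j$ even. Declare $(i,j)$ adjacent to the four cells $(i\pm1,j\pm1)$, so that the cells form a square lattice. An up disk sends links to all disks in the two adjacent cells above it, and a down disk to all disks in the two below.

A cell contains both types with probability at least $1-2e^{-\lambda b\sigma/400}$. If $\lambda b\sigma$ exceeds an absolute constant, such cells percolate. Select an up disk $u_A$ and a down disk $d_A$ in each such cell $A$. An adjacent pair, with $A$ below $A'$, gives a two-cycle between $u_A$ and $d_{A'}$. Two pairs with a common cell either share a disk, or involve cells $A,A',A''$ in consecutive rows. In the latter case the links $u_A\to u_{A'}$ and $d_{A''}\to d_{A'}$ join the two cycles in both directions. An infinite cluster of cells thus yields an infinite SCC. \done

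\noindent\textit{Proof of theorem \ref{th:cold}.} Let $\phi<\pi$, so that $0<\theta_0<\pi/2$. There is $c_0>0$ such that $\cos\theta_0-\cos\theta\ge c_0(\theta-\theta_0)$ on $[\theta_0,\pi]$. Hence $\rho(\theta)\le\rho(\theta_0)e^{-c_0\kappa(\theta-\theta_0)}$ on that interval. Also $\rho(\theta)\asymp\rho(\theta_0)$ for $|\theta-\theta_0|\le2/\kappa$.

Take $b=1/\kappa$ and $t=c_0\kappa/4$. The integral in (\ref{eq:low}) is at most $C\rho(\theta_0)/\kappa$, and the one in (\ref{eq:up}) is at least $c\rho(\theta_0)/\kappa$. Since $I_0(\kappa)\asymp e^\kappa/\sqrt\kappa$ for $\kappa\ge1$,
\[
\lambda_c\asymp\kappa^2/\rho(\theta_0)\asymp\kappa^{3/2}e^{\kappa(1-\sin(\phi/2))}\,,
\]
which is (\ref{eq:arr}).

For $\phi\ge\pi$ and $T\le1$, put $w=\sqrt T+\phi-\pi$, and take $b=w/10$ and $t=1/w$. The exponent in (\ref{eq:low}) is at most $2\sqrt\kappa|\theta|+2$, while $\rho(\theta)\le C\sqrt\kappa\,e^{-2\kappa\theta^2/\pi^2}$. So that integral is bounded above. The range of integration in (\ref{eq:up}) contains $[\sqrt T,2\sqrt T]$, so that integral is bounded below. Hence $\lambda_c\asymp1/w$, which is (\ref{eq:pow}).

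Finally, put $\phi'=\min(\phi,\pi)$ and call a disk \emph{forward} if $|\theta|<\phi'/4$. This has probability at least $\phi'/(4\pi)$ at every temperature. Take squares of small side $s=s(\phi')$ centered at $y+(i/2,js)$, with $i+j$ even. A forward disk in square $(i,j)$ sends links to all disks in the squares $(i+1,j\pm1)$. The squares containing a forward disk thus form an oriented site percolation, in which a site is closed with probability at most $e^{-c\lambda}$.

By the contour estimate for oriented percolation \cite{durrett}, an infinite open path starts at $(0,0)$ except with probability at most $Ce^{-c\lambda}$. The same holds for an infinite path ending there. For the out-cluster, choose $y$ so that square $(0,0)$ lies in the sector of the origin. For the in-cluster, choose $y=0$. We obtain $Q(\lambda)\ge1-Ce^{-c\lambda}$ for all $\lambda$ and $T$, and (\ref{eq:big}) follows from (\ref{eq:jump}). \done

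\subsection{The phase diagram for narrow sectors}
The discontinuity does not require a strong field. Let $m=\lambda\phi/2=2p^2\phi$ be the mean out-degree, and let $\zeta(m)$ be the largest root of $\zeta=1-e^{-m\zeta}$. Put
\begin{equation}
m_*(T)=\frac{I_0(1/T)}{\min_{t}\int_0^1 2r\,I_0(1/T-tr)\,dr}\,.
\end{equation}

\begin{theorem} \label{th:narrow}
For every $0<T<\infty$ we have $m_*(T)>1$ and, as $\phi\to0$,
\begin{equation}
2p_c^2\phi\to m_*(T)\,,\qquad J\to\zeta(m_*(T))^2>0\,.
\end{equation}
In particular, at every finite temperature the transition is discontinuous for all sufficiently small $\phi$.
\end{theorem}

\pf We compare the clusters with branching random walks, as was done for the onset of infinite paths in \cite{penrose,bbw}.

The displacements from a disk to its out-neighbours have mean measure $m\mu_\phi$, where $\mu_\phi$ is a probability measure with density at most $2\max\rho$. As $\phi\to0$ it converges in total variation to the law $\mu$ with density $2\rho(\arg x)$ on $B_1$. Let $M(t)=\int e^{-tx_1}d\mu$, and define $M_\phi$ likewise. Integrating over the angle gives $m_*=1/\min M$. The mean of $\mu$ is $(v,0)$ with $v>0$. Thus $M'(0)<0$ and $m_*>1$.

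\step{Lower bound on the threshold.}
Counting all self-avoiding paths gives (\ref{eq:moment}) with $W=mM_\phi(t)$. Hence $\liminf 2p_c^2\phi\ge m_*$.

\step{Coupling with a branching random walk.}
Fix $m$. In the branching random walk each particle has a Poisson number of children, placed as the out-neighbours of a disk with a fresh spin in a fresh environment. In the out-cluster, we process a disk by revealing its spin and the positions of the disks in the unrevealed part of its sector. We may discard some of the disks found. Suppose that at most $k$ disks have been kept within distance $2$. Their sectors have total area at most $k\phi/2$. Any given point lies in the new sector with probability at most $\phi\max\rho$. The mean number of children lost to the overlap is therefore at most $mk\phi\max\rho$.

In the in-cluster, we process $x$ by revealing the disks whose sectors contain $x$. In a fresh environment their displacements form a Poisson process, with intensity the reflection of $m\mu_\phi$ through the origin. We discard a new disk if it lies within $\sqrt\phi$ of another kept disk. For fixed $k$ this happens with probability $O(\phi)$. A sector containing two points at distance at least $\sqrt\phi$ has its axis within an angle $O(\sqrt\phi)$ of the line joining them. So the overlap costs $O(k\sqrt\phi)$ children on average.

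In both cases, for fixed $k$ and whatever the past, one processing step agrees with a branching step except with probability $o(1)$ as $\phi\to0$.

\step{Blocks.}
Let $A=[0,1)^2$. Suppose that, for some $n$ and linearly independent $b_1,b_2\in\mathbb{Z}^2$,
\begin{equation} \label{eq:block}
m^n\mu^{*n}(A+b_i-x)\ge3\qquad\mbox{for all }x\in A,\ i=1,2\,.
\end{equation}
For small $\phi$ the same holds for $\mu_\phi$, with $2$ in place of $3$. Call a site $(i,j)$, with $i,j\ge0$, occupied if $K$ reached but unprocessed disks have been set aside in $A+ib_1+jb_2$. Examine the occupied sites in order of $i+j$. At each one, run $n$ generations from its $K$ disks, giving up rather than keep more than $K^2$ disks. The examination succeeds if it supplies $K$ disks to each of the sites $(i+1,j)$ and $(i,j+1)$.

For the branching random walk, the inequalities of Chebyshev and Markov bound the probability of failure by $O(1/K)$. Each examination stays within distance $n$ of its square. The number of disks kept near any point is therefore bounded in terms of $n$ and $K$, and the coupling applies. Taking $K$ large and then $\phi$ small, each examination succeeds with conditional probability as close to one as we wish. By comparison with oriented site percolation \cite{durrett}, the process started from an occupied site continues forever with probability close to one. The same holds for the in-cluster, with $-b_i$ in place of $b_i$.

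For $m>1$ the branching random walk from the origin survives with probability $\zeta(m)$. On survival its $k$th generation grows exponentially and meets only $O(k^2)$ unit squares. So some unit square eventually holds $K$ particles of one generation. Up to an arbitrarily small probability this takes a bounded number of steps, to which the coupling applies. We start the block construction from that square.

\step{Choice of the blocks.}
By the local limit theorem for bounded densities, $\mu^{*n}$ has density at least $c/n$ at bounded distance from $(nv,0)$. For any $m>1$, (\ref{eq:block}) thus holds with $n$ large and $b_{1,2}=(\lfloor nv\rfloor+1,\pm1)$. This gives $\liminf P^\pm\ge\zeta(m)$. The in-cluster does not depend on the spin of the origin, so FKG gives $Q\ge P^+P^-$. Hence $\liminf Q\ge\zeta(m)^2$.

Now let $m>m_*$, and let $t_*$ minimize $M$. The tilted law $e^{-t_*x_1}\mu/M(t_*)$ has mean zero. Its local limit theorem shows that $\mu^{*n}$ has density at least $c\,m_*^{-n}/n$ on any fixed bounded set, for large $n$. So (\ref{eq:block}) holds with $b_1=\pm e_1$ and $b_2=\pm e_2$, for all four choices of signs.

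For small $\phi$ and each quadrant, there is then a positive probability of an infinite path from the origin that stays within a bounded distance of the quadrant. If $u$ belongs to that quadrant, $u\cdot y$ is bounded below along the path. So the density is omnidirectional, and (\ref{eq:omni}) gives $\limsup 2p_c^2\phi\le m_*$.

\step{Upper bound on the jump.}
Let $\zeta_n(m)$ be the probability that the branching process survives for $n$ generations. It bounds the probability that either cluster has a disk at graph distance $n$ from the origin. The mean number of directed cycles of length $k$ through the origin is at most $2m^k\max\rho/\lambda=O(\phi)$.

Explore $n$ generations of the out-cluster. Unless the origin lies on a cycle of length at most $2n$, the first $n$ generations of the in-cluster lie in the unrevealed region. Therefore $Q\le\zeta_n(m)^2+O(\phi)$. Letting $\phi\to0$ and then $n\to\infty$, we conclude that $Q\to\zeta(m)^2$ for each fixed $m>1$. Since $Q$ is monotone in $m$ and $\zeta$ is continuous, $J=Q(\lambda_c)\to\zeta(m_*)^2$. \done

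Expanding the Bessel functions at high temperature gives $m_*=1+2/(9T^2)+O(T^{-4})$. The limiting jump is then asymptotic to $16/(81T^4)$. It is small in a weak field, but it vanishes only at $T=\infty$.

\subsection{The critical exponents}
The analysis in \cite{cbc} assumes that $\Delta(p)\simeq(p-p_c)^\beta$. It also assumes the hyperscaling relation $2\beta+\gamma=2\nu$, where $\gamma$ and $\nu$ are the exponents of the mean cluster size and of the correlation length. Wherever $J>0$, the first relation can hold only with $\beta=0$. The second would then force $\gamma/\nu=2$, independently of $T$. In the discontinuous regimes of theorems \ref{th:cold} and \ref{th:narrow}, a family of continuous transitions is therefore excluded, and so is a temperature-dependent ratio $\gamma/\nu$ obeying this hyperscaling relation.

\section{Conclusions} \label{sec:conclu}
We have identified the limiting order parameter of disk-spin percolation for every temperature and opening angle, on both sides of the threshold. The GSCC emerges discontinuously at low temperature for all $\phi\le\pi$, and at any finite temperature for narrow sectors. As $T\to0$, the critical radius diverges exponentially for $\phi<\pi$, diverges as $T^{-1/4}$ for $\phi=\pi$, and stays bounded for $\phi>\pi$.

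In the neuronal interpretation of \cite{cbc}, lowering the density models pruning. Our results show that a strongly polarized network can remain almost fully recurrent down to the threshold and then lose its GSCC entirely, although long feedforward paths persist.

Several questions remain open. We have not made the constants in theorem \ref{th:cold} explicit, and we do not decide the order of the transition at the point $T=1$, $\phi=\pi$ examined in detail in \cite{cbc}. We conjecture that $J>0$ whenever $T<\infty$ and $\phi<2\pi$. By theorem \ref{th:order}, it would suffice to show that $Q$ becomes positive strictly below $\lambda_c$. We have also not determined the behaviour of $\Delta_N$ exactly at $p_c$, or the growth of the finite components as $p$ approaches $p_c$ from below. Finally, our proof uses intersections of curves in the plane, so three dimensions will need a further idea.

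\end{document}
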